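\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\FinSet}{\mathsf{FinSet}}
\newcommand{\Data}{\mathsf{DecData}}
\newcommand{\calg}{\mathsf{CospanAlg}}
\newcommand{\Hyp}{\mathsf{Hyp}}
\newcommand{\Cospan}{\mathsf{Cospan}}
\newcommand{\Corel}{\mathsf{Corel}}
\newcommand{\Kan}{\mathsf{Kan}}
\newcommand{\Lan}{\mathsf{Lan}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Frob}{\mathsf{Frob}}
\newcommand{\Ob}{\mathsf{Ob}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\cp}{\mathord{\fatsemi}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
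\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}[2]{[\,#1\mid #2\,]}
\newcommand{\dc}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A shorter recipe for black box functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Decorated corelations turn a functor of decorations into a hypergraph category. Fong and Sarazola proved that this construction is functorial, and that it factors through a left Kan extension. We give a short, self-contained proof, based on the observation that a decorated corelation category is a cospan category with some states freely adjoined. The observation rests on a single pushout square. It yields the hypergraph categories, the functors between them, and the Kan extension together with its monoidal structure. We also treat the accompanying adjunction between hypergraph categories and cospan algebras. It holds when morphisms of cospan algebras preserve chosen coproducts, and we show that it fails if they are left unrestricted.
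\end{abstract}

\section{Introduction}

A circuit diagram or a reaction network has two kinds of ingredient: components, and the wiring that joins them. Hypergraph categories describe how such networks are assembled, and a hypergraph functor that sends each network to its externally visible behaviour is called a black box functor \cite{BF,BP}.

Take, for example, the open dynamical systems of Baez and Pollard \cite{BP}. Such a system is a cospan of finite sets $X\to N\leftarrow Y$ with a vector field $v$ on $\R^N$. We may think of $v$ as a component with terminals $N$ and no inputs, that is, as a \emph{state} $\varnothing\to N$. The open system is then the result of plugging this state into the wiring $N+X\to N\leftarrow Y$. In this paper we read all decorations in this way.

The general setting is that of Fong's decorated corelations \cite{Fon18}, which include decorated cospans \cite{Fon15}. The input is a finitely cocomplete category $\cC$, a factorisation system $(\cE,\cM)$, and a lax symmetric monoidal functor $F$ from a subcategory $\cC\cp\cM^\op$ of $\Cospan(\cC)$ to $\Set$. Fong and Sarazola \cite{FSa} organise these inputs into a category $\Data$, and prove the following, where $\Hyp$ is the category of hypergraph categories.

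\begin{thm*}
Decorated corelations form a functor $(-)\Corel\colon\Data\to\Hyp$.
\end{thm*}

Their main result explains this functor in terms of the full subcategory $\iota\colon\calg\hookrightarrow\Data$ of \emph{cospan algebras}, those data for which $F$ is defined on all cospans. Let $\Phi$ be the restriction of $(-)\Corel$ to cospan algebras.

\begin{thm*}
Left Kan extension gives a left adjoint $\Kan\colon\Data\to\calg$ to $\iota$, and $(-)\Corel=\Phi\circ\Kan$.
\end{thm*}

The proof in \cite{FSa}, the only one we know of, starts from the hypergraph categories and functors constructed in \cite[Thm.~5.8, Prop.~6.1]{Fon18}. It makes the Kan extension monoidal using a criterion of Fritz and Perrone \cite{FP}, computes $\Kan$ explicitly on objects and on morphisms, checks that $\Phi$ is a functor, and compares the resulting formulas.

We use none of these steps. Instead we show that $F\Corel$ is obtained from $\Cospan(\cC)$ by freely adjoining the elements of $F$ as states. Functoriality then follows from a universal property. The Kan extension is the functor of states,
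\[
\Lan F=F\Corel(\varnothing,-),
\]
which is lax monoidal because states can be tensored. The factorisation comes from applying $(-)\Corel$ to the unit of $\Kan\dashv\iota$.

Fong and Sarazola also state that $\Phi$ has a left adjoint $\Alg$. This clause needs an amendment: with their definitions read literally, $\Phi$ has no left adjoint (Proposition~\ref{prop.counter}). The obstruction lies only in the choice of coproducts. Write $\str$ for the subcategories with all the objects, and with those morphisms that preserve the chosen coproducts.

\begin{thm*}
There are adjunctions
\[
\begin{tikzcd}[column sep=small]
\Hyp \ar[rr,shift left=5pt,"\Alg"] & \scriptstyle\bot &
\calg_\str \ar[ll,shift left=5pt,"\Phi"] \ar[rr,shift left=5pt,"\iota"] & \scriptstyle\top &
\Data_\str, \ar[ll,shift left=5pt,"\Kan"]
\end{tikzcd}
\]
and each unit map $\cH\to\Phi\Alg\,\cH$ is an equivalence.
\end{thm*}

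We deduce this from a universal property that holds for all morphisms, strict or not (Proposition~\ref{prop.transpose}). The first two theorems are proved with no restriction.

The free adjunction of states to a symmetric monoidal category is due to Hermida and Tennent \cite{HT}, who call the new states monoidal indeterminates; we include a proof of the case we need. The idea that a compact or hypergraph category is encoded by its functor of states appears in \cite{SSR,Fon18,FSp}, and a description of open graphs as cospans with freely added generators appears in \cite{RSW}. Double categorical constructions of decorated cospans are given in \cite{BCV,Pat}. Our contribution is to recognise decorated corelations as normal forms in the Hermida--Tennent construction, and to derive the theorems from this.

\paragraph{Outline}
Sections~\ref{sec.background} and~\ref{sec.data} fix the definitions. Section~\ref{sec.states} proves the two lemmas on which everything rests, and deduces functoriality. Section~\ref{sec.kan} proves the factorisation. Section~\ref{sec.alg} concerns the adjoint of $\Phi$, and Section~\ref{sec.application} returns to dynamical systems.

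\section{Background}\label{sec.background}

Categories other than $\Set$ are essentially small. All monoidal categories and functors are symmetric, with symmetry $\sigma$, and monoidal functors are strong unless called lax. We omit associators, unitors, and the coherence maps of monoidal functors from formulas \cite[Ch.~XI]{Mac}, although an equality of monoidal functors always includes their coherence maps.

For a lax monoidal functor $F$ to $(\Set,\times)$, we write $d\cdot s$ for $F(d)(s)$. We write $s\otimes t\in F(N\otimes N')$ for the product of $s\in FN$ and $t\in FN'$, and $u\in FI$ for the unit. The basic example is the functor $\cK(I,-)$ of \emph{states} of a monoidal category $\cK$.

\subsection{Hypergraph categories}

A \emph{hypergraph category} is a monoidal category with a special commutative Frobenius monoid $(\mu,\eta,\delta,\epsilon)$ on each object, such that the one on $X\otimes Y$ is the product of those on $X$ and $Y$, and the one on $I$ is trivial. A \emph{hypergraph functor} is a monoidal functor preserving these structures. See \cite{FSp} for details.

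All these axioms are equations. So if $\cP$ is a hypergraph category and $j\colon\cP\to\cP'$ is a strict monoidal functor that is the identity on objects, then the images of the Frobenius maps make $\cP'$ a hypergraph category. Moreover, a monoidal functor $G$ from $\cP'$ to a hypergraph category is a hypergraph functor as soon as $Gj$ is.

\subsection{Cospan categories}

Let $\cC$ have finite colimits, with a chosen initial object $\varnothing$ and chosen coproducts $+$. The morphisms of $\Cospan(\cC)$ are the isomorphism classes of cospans $X\to N\leftarrow Y$, composed by pushout and tensored by $+$. A map $f\colon X\to Y$ of $\cC$ gives cospans $f\colon X\to Y$ and $f^\op\colon Y\to X$, each with an identity as its other leg. We have $(gf)^\op=f^\op g^\op$, and $h^\op=h^{-1}$ if $h$ is invertible.

The maps $[1,1]\colon X+X\to X$ and $!\colon\varnothing\to X$, with their opposites, make $\Cospan(\cC)$ a hypergraph category. A finitely cocontinuous functor $A\colon\cC\to\cC'$ induces, functorially, a hypergraph functor of cospan categories, which we also call $A$.

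\section{Decorating data}\label{sec.data}

In this section we recall the definitions from \cite{Fon18,FSa} and state the first theorem.

\subsection{The category $\Data$}

Let $(\cE,\cM)$ be a factorisation system on $\cC$. Thus $\cE$ and $\cM$ are subcategories containing the isomorphisms, and every map factors as $me$ with $e\in\cE$ and $m\in\cM$, uniquely up to unique isomorphism. Suppose that $\cM$ is stable under pushout. Then the cospans $m^\op g$ with $m\in\cM$ and $g\in\cC$ are closed under composition. They are also closed under $+$, since $m+1$ is a pushout of $m$. They therefore form a monoidal subcategory $\cC\cp\cM^\op$ of $\Cospan(\cC)$.

\begin{defn}
An object of $\Data$ is a triple $(\cC,(\cE,\cM),F)$, with $\cC$ and $(\cE,\cM)$ as above and $F\colon\cC\cp\cM^\op\to\Set$ lax monoidal. A morphism to $(\cC',(\cE',\cM'),F')$ is a pair $(A,\alpha)$, where $A\colon\cC\to\cC'$ is finitely cocontinuous, $A(\cM)\subseteq\cM'$, and $\alpha\colon F\Rightarrow F'A$ is a monoidal natural transformation.

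Let $\cI$ denote the isomorphisms of $\cC$. The triples $(\cC,(\cI,\cC),F)$, abbreviated $(\cC,F)$, form the full subcategory $\calg$.
\end{defn}

\subsection{Decorated corelations}

A \emph{decorated cospan} from $X$ to $Y$ is a pair $(f,s)$, where $f=[i,o]\colon X+Y\to N$ and $s\in FN$. It is \emph{isomorphic} to $(hf,h\cdot s)$ for each invertible $h$, and it is a \emph{decorated corelation} if $f\in\cE$. Its \emph{reduction} is the isomorphism class of decorated corelations
\[
\red(f,s)=(e,\;m^\op\cdot s),\qquad\text{where } f=me,\quad e\in\cE,\quad m\in\cM.
\]
This is well defined by uniqueness of factorisations. As $\cM$ is closed under composition,
\begin{equation}\label{eq.red}
\red(mf,s)=\red(f,\;m^\op\cdot s)\qquad\text{for all }m\in\cM.
\end{equation}

\begin{defn}\label{def.corel}
The objects of $F\Corel$ are those of $\cC$, and its morphisms are the isomorphism classes of decorated corelations. The composite and the monoidal product of $([i,o],s)$ and $([i',o'],s')$ are, respectively,
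\[
\red\big([ki,k'o'],\;[k,k']\cdot(s\otimes s')\big)
\quad\text{and}\quad
\red\big([i+i',o+o'],\;s\otimes s'\big),
\]
where in the first case $ko=k'i'$ is a pushout square. The identity, coherence and Frobenius maps are $\red(f,\,!\cdot u)$, where $f$ is the corresponding cospan.
\end{defn}

We do not assume that these data satisfy any axioms; that is part of what we shall prove.

\begin{thm}\label{thm.functor}
Each $F\Corel$ is a hypergraph category. Each morphism $(A,\alpha)$ of $\Data$ gives a hypergraph functor $(A,\alpha)\Corel\colon F\Corel\to F'\Corel$, with the coherence maps of $A$, acting by
\begin{equation}\label{eq.action}
X\longmapsto AX,\qquad ([i,o],s)\longmapsto\red([Ai,Ao],\alpha s).
\end{equation}
Together these form a functor $(-)\Corel\colon\Data\to\Hyp$.
\end{thm}

The proof comes at the end of the next section.

\section{Decorations are freely adjoined states}\label{sec.states}

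We first adjoin states to an arbitrary monoidal category, and then specialise to cospans.

\subsection{Adjoining states}

Let $\cP$ be a monoidal category, let $\cD$ be a monoidal subcategory containing all the objects, and let $F\colon\cD\to\Set$ be lax monoidal. Define $\cP[F]$ to have the objects of $\cP$. A morphism $X\to Y$ is a class $\cl{p}{s}$ of pairs $p\colon N\otimes X\to Y$ and $s\in FN$, under the equivalence relation generated by \emph{sliding}:
\begin{equation}\label{eq.slide}
\cl{p(d\otimes1)}{s}=\cl{p}{d\cdot s}\qquad\text{for }d\text{ in }\cD.
\end{equation}
We think of $\cl{p}{s}$ as $p$ with $s$ plugged into its first input. Accordingly, we put
\begin{align*}
\cl{q}{t}\circ\cl{p}{s}&=\cl{q(1\otimes p)}{t\otimes s}, & j(p)&=\cl{p}{u},\\
\cl{p}{s}\otimes\cl{p'}{s'}&=\cl{(p\otimes p')(1\otimes\sigma\otimes1)}{s\otimes s'}, & \kappa s&=\cl{1_N}{s}\colon I\to N.
\end{align*}
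This is the construction of \cite{HT}, applied to the projection to $\cP$ from the category of elements of $F$.

\begin{lemma}\label{lem.free}
With these operations $\cP[F]$ is a monoidal category, $j\colon\cP\to\cP[F]$ is a strict monoidal functor, and $\kappa\colon F\Rightarrow\cP[F](I,j-)|_\cD$ is a monoidal natural transformation.

For each monoidal functor $T\colon\cP\to\cK$, the assignment $\bar T\mapsto\bar T\kappa$ is a bijection from the monoidal functors $\bar T\colon\cP[F]\to\cK$ with $\bar Tj=T$ to the monoidal natural transformations $\tau\colon F\Rightarrow\cK(I,T-)|_\cD$.
\end{lemma}

\begin{proof}
Sliding $d$ in one argument of $\circ$ or $\otimes$ slides $d\otimes1$ or $1\otimes d$ in the result, so both operations are well defined. Both are associative and unital, with units $j(1_X)$ and $j(1_I)$, because the operations of $\cP$ and the product of elements of $F$ are. Both are preserved by $j$, and we take the coherence maps to be the images of those of $\cP$.

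The two sides of the interchange law have second entries $t\otimes t'\otimes s\otimes s'$ and $t\otimes s\otimes t'\otimes s'$. On each side the first entry is $q(1\otimes p)\otimes q'(1\otimes p')$, with its inputs permuted to match. So the two sides differ by sliding $1\otimes\sigma\otimes1$. Likewise, the two sides of the naturality equation for the symmetry differ by sliding $\sigma$. The remaining axioms involve only coherence maps, and are inherited along $j$.

We have $j(d)\circ\kappa s=\cl{d}{s}=\kappa(d\cdot s)$, so $\kappa$ is natural. It is monoidal by the definition of $\otimes$.

Since $\cl{p}{s}=j(p)\circ(\kappa s\otimes1)$, an extension $\bar T$ of $T$ with $\bar T\kappa=\tau$ must have the coherence maps of $T$ and satisfy
\begin{equation}\label{eq.extend}
\bar T\cl{p}{s}=Tp\circ(\tau s\otimes1).
\end{equation}
Conversely, given $\tau$, this formula respects sliding because $\tau$ is natural. It gives $\bar T\kappa=\tau$, and it gives $\bar Tj=T$ because $\tau u=1$. Finally, as $\tau$ preserves products, it sends a composite and a product to
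\begin{align*}
Tq\,(1\otimes Tp)(\tau t\otimes\tau s\otimes1)&=Tq\,(\tau t\otimes1)\circ Tp\,(\tau s\otimes1),\\
(Tp\otimes Tp')(1\otimes\sigma\otimes1)(\tau s\otimes\tau s'\otimes1\otimes1)&=Tp\,(\tau s\otimes1)\otimes Tp'\,(\tau s'\otimes1).
\end{align*}
So $\bar T$ is a monoidal functor.
\end{proof}

\subsection{Decorated corelations are normal forms}

Now fix decorating data $(\cC,(\cE,\cM),F)$, and take $\cP=\Cospan(\cC)$ and $\cD=\cC\cp\cM^\op$. Then $j$ makes $\cP[F]$ a hypergraph category. Every morphism $N+X\to Y$ of $\cP$ has the form
\[
c(n,f)=\big(N+X\xrightarrow{[n,i]}Q\xleftarrow{\;o\;}Y\big)
\]
for some $n\colon N\to Q$ and $f=[i,o]\colon X+Y\to Q$. As in the introduction, a decorated cospan $(f,s)$ determines a morphism
\[
\dc{f,s}=\cl{c(1,f)}{s}\colon X\to Y.
\]

\begin{lemma}\label{lem.normal}
The map $(e,s)\mapsto\dc{e,s}$ is a bijection $F\Corel(X,Y)\to\cP[F](X,Y)$, whose inverse sends $\dc{f,s}$ to $\red(f,s)$. It identifies the operations of Definition~\ref{def.corel} with the hypergraph category structure of $\cP[F]$.
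\end{lemma}

\begin{proof}
The category $\cD$ is generated by the maps $g$ of $\cC$ and the cospans $m^\op$ with $m\in\cM$, so it is enough to slide these. Given $n$ and $m$, form the pushout
\[
\begin{tikzcd}
N\ar[r,"n"]\ar[d,"m"'] & Q\ar[d,"m'"]\\
N'\ar[r,"n'"'] & Q'.
\end{tikzcd}
\]
Then $m'\in\cM$, and composing cospans gives $n\,m^\op={m'}^\op n'$ and
\begin{equation}\label{eq.two}
c(n,f)(g+1)=c(ng,f),\qquad c(n,f)(m^\op+1)=c(n',m'f).
\end{equation}

We claim that
\[
\nu\cl{c(n,f)}{s}=\red(f,\;n\cdot s)
\]
is well defined. It does not depend on the representative of the cospan, by \eqref{eq.red} applied to an isomorphism. For $d=g$, both sides of \eqref{eq.slide} are sent to $\red(f,ng\cdot s)$. For $d=m^\op$, they are sent to the two ends of
\[
\red(m'f,\;n'\cdot s)=\red(f,\;{m'}^\op n'\cdot s)=\red(f,\;n\,m^\op\cdot s).
\]
This proves the claim, and clearly $\nu\dc{f,s}=\red(f,s)$.

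In the other direction, sliding and the case $n=1$ of \eqref{eq.two} give
\begin{equation}\label{eq.back}
\cl{c(g,f)}{s}=\dc{f,\;g\cdot s},\qquad \dc{mf,s}=\dc{f,\;m^\op\cdot s}.
\end{equation}
By the first equation every morphism is some $\dc{f,s}$. By the second, $\dc{f,s}$ depends only on the isomorphism class of $(f,s)$, and equals $\dc{\red(f,s)}$. So $\nu$ is the required inverse.

Finally, in the notation of Definition~\ref{def.corel}, the definitions and \eqref{eq.back} give
\begin{align*}
\dc{[i',o'],s'}\circ\dc{[i,o],s}&=\cl{c([k',k],[ki,k'o'])}{s'\otimes s}\\
&=\dc{[ki,k'o'],\;[k,k']\cdot(s\otimes s')},\\
\dc{[i,o],s}\otimes\dc{[i',o'],s'}&=\dc{[i+i',o+o'],\;s\otimes s'},
\end{align*}
while $j$ sends the cospan with copairing $f$ to $\cl{c(!,f)}{u}=\dc{f,\,!\cdot u}$. Applying $\nu$ yields the formulas of that definition.
\end{proof}

From now on we identify $F\Corel$ with $\cP[F]$.

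\begin{proof}[Proof of Theorem~\ref{thm.functor}]
By Lemma~\ref{lem.normal}, $F\Corel$ is a hypergraph category. Given $(A,\alpha)$, Lemma~\ref{lem.free} provides a unique monoidal functor $\bar A\colon F\Corel\to F'\Corel$ with
\[
\bar Aj=j'A\qquad\text{and}\qquad\bar A(\kappa s)=\kappa'(\alpha s).
\]
It is a hypergraph functor because $j'A$ is. By \eqref{eq.extend} it sends $\dc{[i,o],s}$ to $\dc{[Ai,Ao],\alpha s}$, so it acts as in \eqref{eq.action}. By uniqueness, the assignment $(A,\alpha)\mapsto\bar A$ preserves identities and composites.
\end{proof}

\section{The Kan extension is the functor of states}\label{sec.kan}

We keep the same notation, and consider the lax monoidal functor
\[
L=F\Corel(\varnothing,j-)\colon\Cospan(\cC)\to\Set.
\]
An element of $LZ$ is a class $\cl{p}{s}=p\cdot\kappa s$, where $p\colon N\to Z$ is a cospan and $s\in FN$. In normal form, it is an isomorphism class of pairs $(e\colon Z\to N,\;s\in FN)$ with $e\in\cE$.

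\begin{prop}\label{prop.kan}
The transformation $\kappa$ exhibits $L$ as the left Kan extension $\Lan F$ of $F$ along $\cD\hookrightarrow\cP$. The assignment $(\cC,(\cE,\cM),F)\mapsto(\cC,L)$ extends to a left adjoint $\Kan$ of $\iota$, with unit $(1_\cC,\kappa)$.
\end{prop}

\begin{proof}
Let $G\colon\cP\to\Set$ be a functor and $\gamma\colon F\Rightarrow G|_\cD$ a natural transformation. A natural $\beta\colon L\Rightarrow G$ with $\beta\kappa=\gamma$ can only be
\[
\beta\cl{p}{s}=p\cdot\gamma s.
\]
This formula respects sliding because $\gamma$ is natural, and it does define a natural transformation with $\beta\kappa=\gamma$. So $L=\Lan F$. If $G$ is lax monoidal and $\gamma$ is monoidal, then $\beta$ is monoidal too, since $\gamma u=u$ and
\[
(p+q)\cdot\gamma(s\otimes t)=(p\cdot\gamma s)\otimes(q\cdot\gamma t).
\]
Taking $G=F'A$, we see that each morphism $(A,\gamma)$ from $(\cC,(\cE,\cM),F)$ to a cospan algebra $(\cC',F')$ factors uniquely through $(1_\cC,\kappa)$, namely by $(A,\beta)$. Thus $(1_\cC,\kappa)$ is a universal arrow to $\iota$.
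\end{proof}

This is the functor $\Kan$ of \cite{FSa}. Indeed, its action on morphisms is dictated by the universal property, and $L$ has only one lax monoidal structure making $\kappa$ monoidal, since each element is some $p\cdot\kappa s$.

For a cospan algebra $(\cC,G)$, each class of decorated corelations has exactly one member of the form $(1_{X+Y},t)$. Following \cite{FSa}, we identify the class with $t$. Then $G\Corel(X,Y)=G(X+Y)$ and $\red(f,t)=f^\op\cdot t$. Recall that $\Phi=(-)\Corel\circ\iota$.

\begin{thm}\label{thm.kan}
The functors $(-)\Corel$ and $\Phi\circ\Kan$ from $\Data$ to $\Hyp$ are equal.
\end{thm}

\begin{proof}
Applying $(-)\Corel$ to the unit of $\Kan\dashv\iota$ gives a natural transformation $(-)\Corel\Rightarrow\Phi\circ\Kan$. It suffices to show that each component
\[
(1_\cC,\kappa)\Corel\colon F\Corel\to L\Corel
\]
is an identity. This functor is strict monoidal and is the identity on objects. Both $F\Corel(X,Y)$ and $L\Corel(X,Y)=L(X+Y)$ are the set of isomorphism classes of pairs $(e\colon X+Y\to N,\;s\in FN)$ with $e\in\cE$. By \eqref{eq.action}, such a pair is sent to
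\[
e^\op\cdot\kappa s=\cl{e^\op}{s}=\dc{e,s}\colon\varnothing\to X+Y,
\]
whose normal form is the same pair.
\end{proof}

This completes the proof of the first two theorems of the introduction.

\section{Recovering a hypergraph category from its states}\label{sec.alg}

It remains to discuss the left adjoint of $\Phi$. In this section categories other than $\Set$ are small. Call a functor \emph{strict} if it preserves the chosen initial object and the chosen coproduct diagrams. The morphisms $(A,\alpha)$ with $A$ strict form subcategories $\Data_\str$ and $\calg_\str$. The adjunction $\Kan\dashv\iota$ restricts to them, since its bijection does not change $A$.

\subsection{The cospan algebra of a hypergraph category}

For a set $\Lambda$, let the objects of $\FinSet_\Lambda$ be the formal expressions built with a binary $+$ from $\varnothing$ and the \emph{letters} $(X)$, for $X\in\Lambda$. Its morphisms are the label-preserving functions between the sets of occurrences of letters. This is equivalent to the category of $\Lambda$-labelled finite sets used in \cite{FSa}; the choice of model matters only in Theorem~\ref{thm.adj}.

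The definition of $\Alg$ in \cite{FSa} rests on the well-known fact that cospans of finite sets are the theory of special commutative Frobenius monoids \cite{Lac,RSW}. We use it in the following form, which is \cite[Thm.~3.14]{FSp} combined with Mac Lane's coherence theorem.

\begin{quote}
$(\ast)$ Let $\cK$ be a hypergraph category and $g\colon\Lambda\to\Ob\,\cK$ a function. There is a hypergraph functor $\Cospan(\FinSet_\Lambda)\to\cK$ sending each letter $(X)$ to $gX$. Between any two such functors there is exactly one monoidal natural isomorphism that is the identity on letters.
\end{quote}

Given a hypergraph category $\cH$, take $\Lambda=\Ob\,\cH$, and let $\Frob\colon\Cospan(\FinSet_\Lambda)\to\cH$ be a hypergraph functor sending $(X)$ to $X$. Put
\[
U=\cH(I,\Frob-),\qquad\Alg\,\cH=(\FinSet_\Lambda,U).
\]
Lemma~\ref{lem.free} gives a hypergraph functor $R\colon U\Corel\to\cH$ with $Rj=\Frob$ and $R\kappa=1$.

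For any cospan algebra $\kappa$ is invertible, being the unit of a Kan extension along an identity. Hence $R$ is bijective on states. In a hypergraph category, $h\mapsto(1\otimes h)\delta\eta$ is a bijection from morphisms $X\to Y$ to states of $X\otimes Y$, with inverse $s\mapsto(\epsilon\mu\otimes1)(1\otimes s)$, and hypergraph functors respect it. So $R$ is fully faithful.

We may therefore lift the morphisms of $\cH$, and the identity coherence maps, uniquely through $R$. This gives a hypergraph functor
\[
S\colon\cH\to U\Corel=\Phi\Alg\,\cH\qquad\text{with}\qquad SX=(X),\quad RS=1.
\]
Both $R$ and $S$ are equivalences.

\subsection{The adjunction $\Alg\dashv\Phi$}

\begin{prop}\label{prop.transpose}
Let $(\cC,F)$ be a cospan algebra, and let $A\colon\FinSet_\Lambda\to\cC$ be any finitely cocontinuous functor. Then $\alpha\mapsto\Phi(A,\alpha)\circ S$ is a bijection from the monoidal natural transformations $U\Rightarrow FA$ to the hypergraph functors $G\colon\cH\to F\Corel$ with $GX=A(X)$ for all $X$.
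\end{prop}

\begin{proof}
Let $T=jA\colon\Cospan(\FinSet_\Lambda)\to F\Corel$. Since $\kappa$ identifies $FA$ with $F\Corel(\varnothing,T-)$, Lemma~\ref{lem.free} says that $\alpha\mapsto\Phi(A,\alpha)$ is a bijection onto the monoidal functors $\bar T\colon U\Corel\to F\Corel$ with $\bar Tj=T$. We must show that each $G$ is $\bar TS$ for exactly one such $\bar T$.

By $(\ast)$ there is a monoidal isomorphism $\theta\colon GRj\Rightarrow T$ that is the identity on letters. As $j$ is the identity on objects, we may conjugate the monoidal functor $GR$ by the components of $\theta$. The result $\bar T$ satisfies $\bar Tj=T$. It also satisfies $\bar TS=GRS=G$, because $S$ sends every object to a letter.

Suppose that $\bar TS=\bar T'S$. As $S$ is a monoidal equivalence, this equality extends to a monoidal isomorphism $\psi\colon\bar T\Rightarrow\bar T'$ that is the identity on letters. By $(\ast)$, the automorphism $\psi j$ of $T$ is the identity. So $\psi$ is the identity, and $\bar T=\bar T'$.
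\end{proof}

\begin{thm}\label{thm.adj}
The functor $\Phi\colon\calg_\str\to\Hyp$ has left adjoint $\Alg$, and the unit consists of the equivalences $S$.
\end{thm}

\begin{proof}
Given $G\colon\cH\to\Phi(\cC,F)$, there is exactly one strict functor $A\colon\FinSet_\Lambda\to\cC$ with $A(X)=GX$: the one that evaluates formal sums. It is finitely cocontinuous, because $\cC(Aw,Z)$ is naturally the set of label-preserving maps from $w$ to $\coprod_{X\in\Lambda}\cC(GX,Z)$, and this takes finite colimits in $w$ to limits. By Proposition~\ref{prop.transpose}, exactly one $\alpha$ satisfies $\Phi(A,\alpha)S=G$. So $S$ is a universal arrow.
\end{proof}

The resulting action of $\Alg$ on a hypergraph functor $G\colon\cH\to\cH'$ is the one given in \cite{FSa}. Indeed, the transpose $(A,\alpha)$ of $S'G$ has $A$ relabelling $(X)$ as $(GX)$, and the conjugation above shows that $\alpha s$ is $Gs$ followed by the canonical isomorphism $G\,\Frob\cong\Frob'A$.

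Without strictness, Proposition~\ref{prop.transpose} still gives each $G$ a transpose, unique once the coproducts defining $A$ have been chosen. This cannot be improved to an adjunction on all of $\calg$, as is asserted in \cite[Thm.~6.6]{FSa}. The counit proposed there is natural only up to isomorphism, and no other choice works.

\begin{prop}\label{prop.counter}
The functor $\Phi\colon\calg\to\Hyp$ has no left adjoint.
\end{prop}

\begin{proof}
Let $\mathbf 1$ be the terminal hypergraph category, and write $\Delta$ for a constant functor at a one-element set. The category $\Phi(\cC,\Delta)$ has exactly one morphism between any two objects, so a hypergraph functor $\mathbf 1\to\Phi(\cC,\Delta)$ is just an object of $\cC$. A morphism $(\cB,F)\to(\cC,\Delta)$ is just a finitely cocontinuous functor $\cB\to\cC$. A universal arrow from $\mathbf 1$ would thus give a finitely cocomplete $\cB$ and an object $b$ such that, for every $\cC$, the map $A\mapsto Ab$ is a bijection from finitely cocontinuous functors $\cB\to\cC$ to objects of $\cC$.

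First let $\cC$ have two objects and singleton homsets. Every function $\Ob\,\cB\to\Ob\,\cC$ is then a finitely cocontinuous functor, so $b$ is the only object of $\cB$. Hence $b$ is initial, and so is every $Ab$. This contradicts surjectivity when $\cC$ is the poset $0<1$.
\end{proof}

\section{An application: steady states}\label{sec.application}

Lemma~\ref{lem.free} is itself a recipe for black box functors: interpret the wiring, and then interpret the decorations as states. We illustrate it with the functor of \cite{BP}, using the same natural transformation as \cite[\S7]{FSa}.

A function $f\colon X\to Y$ of finite sets gives linear maps $f^*\colon\R^Y\to\R^X$, by precomposition, and $f_*\colon\R^X\to\R^Y$, by summing over fibres. Let $DN$ be the set of algebraic vector fields on $\R^N$, with $f\cdot v=f_*vf^*$ and $v\otimes w=v\oplus w$. Open dynamical systems form the category $D\Corel$ for the factorisation system $(\FinSet,\cI)$. Let $\mathsf{SARel}$ be the monoidal category of finite-dimensional real vector spaces and semialgebraic relations.

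For the wiring, define $T\colon\Cospan(\FinSet)\to\mathsf{SARel}$ by $TX=\R^X\oplus\R^X$ and
\[
T\big(X\xrightarrow{i}N\xleftarrow{o}Y\big)=\{(i^*x,a,o^*x,b)\mid x\in\R^N,\ i_*a=o_*b\}.
\]
This is a monoidal functor, because $(-)^*$ takes finite colimits to limits and $(-)_*$ preserves finite colimits. For the decorations, let $\tau v\subseteq TN$ be the graph of $v$. This is monoidal, and it is natural since $Tf\circ\tau v=\{(x,f_*vf^*x)\}=\tau(f\cdot v)$. By \eqref{eq.extend}, the resulting monoidal functor $D\Corel\to\mathsf{SARel}$ sends $([i,o],v)$ to
\[
\{(i^*x,a,o^*x,b)\mid v(x)+i_*a-o_*b=0\},
\]
which is the steady state relation of Baez and Pollard.

\begin{thebibliography}{RSW05}

\bibitem[BCV22]{BCV} J.~C.~Baez, K.~Courser and C.~Vasilakopoulou, Structured versus decorated cospans, \textsl{Compositionality} \textbf{4} (2022). arXiv:2101.09363.

\bibitem[BF18]{BF} J.~C.~Baez and B.~Fong, A compositional framework for passive linear networks, \textsl{Theory Appl.\ Categ.} \textbf{33} (2018), 1158--1222.

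\bibitem[BP17]{BP} J.~C.~Baez and B.~S.~Pollard, A compositional framework for reaction networks, \textsl{Rev.\ Math.\ Phys.} \textbf{29} (2017), 1750028.

\bibitem[Fon15]{Fon15} B.~Fong, Decorated cospans, \textsl{Theory Appl.\ Categ.} \textbf{30} (2015), 1096--1120.

\bibitem[Fon18]{Fon18} B.~Fong, Decorated corelations, \textsl{Theory Appl.\ Categ.} \textbf{33} (2018), 608--643.

\bibitem[FSa20]{FSa} B.~Fong and M.~Sarazola, A recipe for black box functors, \textsl{Theory Appl.\ Categ.} \textbf{35} (2020), 979--1011. Our statements about this work, and the numbering, refer to the December 2018 version, arXiv:1812.03601.

\bibitem[FSp19]{FSp} B.~Fong and D.~I.~Spivak, Hypergraph categories, \textsl{J.\ Pure Appl.\ Algebra} \textbf{223} (2019), 4746--4777. arXiv:1806.08304.

\bibitem[FP18]{FP} T.~Fritz and P.~Perrone, A criterion for Kan extensions of lax monoidal functors. arXiv:1809.10481.

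\bibitem[HT12]{HT} C.~Hermida and R.~D.~Tennent, Monoidal indeterminates and categories of possible worlds, \textsl{Theoret.\ Comput.\ Sci.} \textbf{430} (2012), 3--22.

\bibitem[Lac04]{Lac} S.~Lack, Composing PROPs, \textsl{Theory Appl.\ Categ.} \textbf{13} (2004), 147--163.

\bibitem[Mac98]{Mac} S.~Mac~Lane, \textsl{Categories for the Working Mathematician}, 2nd ed., Springer, New York, 1998.

\bibitem[Pat23]{Pat} E.~Patterson, Structured and decorated cospans from the viewpoint of double category theory. arXiv:2304.00447.

\bibitem[RSW05]{RSW} R.~Rosebrugh, N.~Sabadini and R.~F.~C.~Walters, Generic commutative separable algebras and cospans of graphs, \textsl{Theory Appl.\ Categ.} \textbf{15} (2005), no.~6.

\bibitem[SSR17]{SSR} D.~I.~Spivak, P.~Schultz and D.~Rupel, String diagrams for traced and compact categories are oriented 1-cobordisms, \textsl{J.\ Pure Appl.\ Algebra} \textbf{221} (2017), 2064--2110.

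\end{thebibliography}
\end{document}
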